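# Strong ellipticity of functional-differential operators in bounded domains: an exact criterion and its non-algebraic nature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the coercivity problem for differential-difference operators in bounded Lipschitz domains, that is, we find necessary and sufficient conditions for the Gårding inequality. The order is an arbitrary even number, the coefficients are continuous, and the shifts may be incommensurable. In fact, we obtain the best constant in the inequality and also admit amenable groups of affine transformations. The necessary condition and the sufficient condition known since Skubachevskii's work of 1986 can differ only if a finite part of some orbit is locked by the boundary. We show that neither of them is a criterion and identify the missing condition. For an operator with one shift in a rhombus, we calculate the best constant explicitly. The answer implies that no algebraic criterion exists, even for second-order operators with constant coefficients in a square. For equations with contractions and dilations, we obtain an explicit criterion in the case of variable coefficients.

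Key words: differential-difference equation, strong ellipticity, Gårding inequality, incommensurable shifts, trajectory symbol, Beurling transform

2020 Mathematics Subject Classification: 35R10, 35J30, 39A14

## 1. Introduction

Elliptic equations with transformed arguments in the highest derivatives arise in the theory of sandwich plates and shells and in nonlocal boundary value problems (see [1, 2] and references therein). Their theory rests on the Gårding inequality, which yields Fredholm solvability of the Dirichlet problem and a discrete sectorial spectrum. An operator satisfying this inequality is called *strongly elliptic*. The *coercivity problem* asks how to recognize this property from the coefficients and the domain.

For differential operators, the answer goes back to Vishik [3] and Gårding [4]: the real part of the principal symbol should be positive. Agmon [5] treated general boundary conditions by means of model problems in a half-space.

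With shifts, the domain enters the answer even under the Dirichlet conditions. Let us recall why. Suppose that an equation in a domain $Q$ involves $u(x)$ and $u(x\pm h)$, where $u=0$ outside $Q$. Then the functions $u(x+jh)$ satisfy a differential system, whose size is the number of points $x+jh$ in $Q$. This size changes when one of the points crosses the boundary.

For integer shifts, Skubachevskii [6] proved that positivity of the matrix symbols built on points of $Q$ is necessary for strong ellipticity. He also proved that positivity of the larger matrices built on points of $\overline Q$ is sufficient (see also [1, 2]). These two algebraic conditions agree for many domains. They differ, however, already for a rectangle whose length is a multiple of the shift. To the best of our knowledge, no criterion closing this gap has been found.

Further results concern particular classes of equations. Rossovskii obtained criteria for a semibounded cylinder [7] and for contractions and dilations with constant coefficients [8]. For the latter transformations with variable coefficients, he gave sufficient conditions [9]. Tovsultanov [10] found a criterion for a plane equation with dilations and rotations, and Ivanova [11] studied coercivity for incommensurable shifts. The recent papers [12, 13] deal with a different property, Fredholmness, for group actions that do not preserve the domain. They assume that the images of the boundary components coincide or are disjoint, which excludes, for example, overlapping shifts of a disc.

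The first aim of the present paper is to obtain a criterion without any restriction on the shifts or on the mutual position of the shifted boundaries. The second aim is to find out whether the criterion can be put into algebraic form.

The paper is organized as follows. In Section 2, we state the problems and the results. In Section 3, the nonlocal form is reduced to local systems, which are studied near the boundary in Section 4. Section 5 contains a calculation in a sector. It is used in Section 6 for proving the negative results. Section 7 is devoted to examples.

## 2. The coercivity problem

Let $Q\subset\mathbb R^n$ be a nonempty bounded open set. Let $G$ be an at most countable group of invertible affine maps of $\mathbb R^n$. We assume that $G$ is *amenable*: for each finite $E\subset G$ and each $\varepsilon>0$, there is a finite nonempty $F\subset G$ such that

$$|F\cap s^{-1}F|\ge(1-\varepsilon)|F|,\qquad s\in E.\tag{1}$$

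All solvable groups have this property, in particular all groups generated by shifts and dilations. Denote by $g'$ the linear part of $g\in G$, and put $J_g=|\det g'|$.

Fix $m\ge1$, and let $\nabla^mu$ be the tensor of all derivatives of order $m$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\mathbb R^n)$. Functions are complex-valued and are extended by zero. For $u\in C_0^\infty(Q)$, consider the form

$$a(u)=\sum_{s\in G}a_s(u),\qquad a_s(u)=J_s^{1/2}\operatorname{Re}\int_Q\big\langle A_s(x)(\nabla^mu)(sx),\nabla^mu(x)\big\rangle\,dx.\tag{2}$$

The matrices $A_s(x)$ are continuous on $\overline Q$, and only finitely many of them are nonzero. Thus, $a(u)=\operatorname{Re}(Lu,u)$ for a functional-differential operator $L$ of order $2m$ in divergence form.

Denote by $\gamma$ the supremum of all real $c$ for which there exists $C$ such that

$$a(u)\ge c\|\nabla^mu\|^2-C\|u\|^2,\qquad u\in C_0^\infty(Q).\tag{3}$$

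Strong ellipticity means that $\gamma>0$. By the interpolation inequality, lower-order terms with bounded coefficients do not affect $\gamma$, so we omit them.

**Problem 1.** Given $Q$ and $A_s$, find $\gamma$. In particular, determine whether $\gamma>0$.

A pair $(F,x)$, where $F\subset G$ is finite and nonempty and $Fx\subset\overline Q$, will be called a *configuration*. It is *interior* if $Fx\subset Q$. It is *locked* if $F\tilde x\not\subset Q$ for all $\tilde x$ in some neighbourhood of $x$. For example, under shifts, the two ends of a diameter of a disc are locked.

Put $D_g=J_g^{1/2}\big((g')^{-T}\nabla\big)^{\otimes m}$, so that $D_g(u\circ g)=J_g^{1/2}(\nabla^mu)\circ g$. For shifts, $D_g=\nabla^m$. With a configuration, we associate the following forms with constant coefficients on vectors $V=(V_g)_{g\in F}$:

$$b_{F,x}(V)=\operatorname{Re}\sum_{g,k\in F}\int_{\mathbb R^n}\big\langle A_{kg^{-1}}(gx)D_kV_k(y),D_gV_g(y)\big\rangle\,dy,\qquad [V]^2=\sum_{g\in F}\|D_gV_g\|^2.\tag{4}$$

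Let $\sigma_F(x,\xi)$ be the Hermitian part of the matrix

$$\Big(\big\langle A_{kg^{-1}}(gx)d_k(\xi),d_g(\xi)\big\rangle\Big)_{g,k\in F},\qquad d_g(\xi)=\Big(\frac{(g')^{-T}\xi}{|(g')^{-T}\xi|}\Big)^{\otimes m}.$$

This matrix is a finite section of the trajectory symbol (cf. [14]). Denote by $\lambda(F,x)$ the minimum over $|\xi|=1$ of the least eigenvalue of $\sigma_F(x,\xi)$. It is continuous in $x$. The functions $|(g')^{-T}\xi|^m\widehat V_g$ with $V_g\in C_0^\infty(\mathbb R^n)$ are dense in $L_2$, so Plancherel's theorem gives

$$\lambda(F,x)=\inf\{b_{F,x}(V):\ V_g\in C_0^\infty(\mathbb R^n),\ [V]=1\}.\tag{5}$$

Let $\mu$ be the infimum of $\lambda(F,x)$ over interior configurations, and let $\overline\mu$ be the infimum over all configurations. For integer shifts, $\mu>0$ is the necessary condition of [6], while the sufficient condition is of the type $\overline\mu>0$.

We now take the boundary into account. Let $x_j\to x$ and $r_j\to+0$. Denote by $K_g$ the set of points having a neighbourhood that lies in $r_j^{-1}(g^{-1}Q-x_j)$ for all large $j$. We call $(K_g)_{g\in F}$ a *tangent family* and put

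$$\tau(F,x)=\inf\{b_{F,x}(V):\ V_g\in C_0^\infty(K_g),\ [V]=1\},\tag{6}$$

where the infimum is taken also over all tangent families. As usual, $\inf\emptyset=+\infty$. Clearly, $\tau(F,x)\ge\lambda(F,x)$, with equality for interior configurations.

**Theorem 1.** *Let $Q$ have a Lipschitz boundary, and let no element of $G$ except the identity fix a point of $\partial Q$. Then*

$$\gamma=\min\Big\{\mu,\ \inf_{(F,x)\ \mathrm{locked}}\tau(F,x)\Big\}.\tag{7}$$

*Thus, $L$ is strongly elliptic if and only if $\mu>0$ and the forms (4) are uniformly positive on the tangent families of all locked configurations.*

For shifts, the assumption on fixed points always holds.

**Remark 1.** If $Q$ is convex, a single family suffices in (6), namely the tangent cones $K_g=\bigcup_{r>0}r^{-1}(g^{-1}Q-x)$. They correspond to $x_j=x$. A test vector for any other family is carried into these cones by a common dilation and translation of its components, which preserves $b_{F,x}(V)/[V]^2$.

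Without locked configurations, neither assumption of Theorem 1 is needed.

**Theorem 2.** *For any bounded open $Q$, we have $\overline\mu\le\gamma\le\mu$. If there are no locked configurations, then $\gamma=\mu$. This is the case for $Q=\{f<t\}$, for all but countably many $t$, whenever $f$ is continuous on $\mathbb R^n$ and tends to $+\infty$ at infinity.*

Theorems 2 and 1 will be proved in Sections 3 and 4, respectively. They lead to the next question.

**Problem 2.** Can the second term in (7) be dropped, or at least be replaced with an algebraic condition?

The first part has a negative answer in a wide class of domains.

**Theorem 3.** *Let $n\ge2$, let $Q$ be convex, and let $G$ consist of shifts. Suppose that there is a locked configuration $(F,x)$ with $Gx\cap Q\ne\emptyset$. Then there is a form (2) with $m=1$ and smooth coefficients such that $\gamma<0<\mu$.*

Hence, among convex domains meeting every orbit, the classical necessary condition is a criterion exactly for those without locked configurations.

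For the second part, let $n=2$ and $h=(1,0)$, and let $G$ be generated by the shift by $h$. Put $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$. For $0<\omega<\pi$, let

$$Q_\omega=\{|x_1|+|x_2|\cot(\omega/2)<1\}$$

be the rhombus with the angle $\omega$ at the vertices $\pm h$. Let $Q_\pi$ be the unit disc.

**Theorem 4.** *For the operator $Lu=-\Delta u(x)-2\kappa(\bar\partial^2u)(x+h)$ in $Q_\omega$, where $\kappa>0$ and $0<\omega\le\pi$, we have*

$$\mu=1-\kappa,\qquad\overline\mu=1-\sqrt2\,\kappa,\qquad\gamma=1-\kappa\sqrt{1+H(\omega)},\qquad H(\omega):=\frac{\omega^2-\sin^2\omega}{\pi\omega}.$$

In every rhombus, $\overline\mu<\gamma<\mu$. For example, in the square $Q_{\pi/2}$, the operator is strongly elliptic if and only if $\kappa^2(3/2-2/\pi^2)<1$.

**Theorem 5.** *The set $\mathcal E$ of all $(\kappa,p)\in(0,\infty)^2$ for which the operator*

$$L_{\kappa,p}u=-(\partial_1^2+p^2\partial_2^2)u(x)-2\kappa\big((\partial_1+ip\partial_2)^2u\big)(x+h)$$

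*is strongly elliptic in the square $Q_{\pi/2}$ is not semialgebraic. The same set $\mathcal E$ arises for a family of second-order operators with integer shifts in a fixed polygon, whose coefficients are real constants depending polynomially on $(\kappa,p)$.*

By the Tarski–Seidenberg theorem, finitely many polynomial inequalities with quantifiers over real variables always define a semialgebraic set. Positivity of finitely many polynomial matrix symbols for all $\xi\ne0$ is a condition of this kind. Thus, no such condition can be a criterion in general: the coercivity problem is algebraically unsolvable, in a sense analogous to Arnold's [15].

Theorems 3–5 will be proved in Section 6.

## 3. Reduction to local systems

Let $b_F(U)$ be the form obtained from (4) by replacing $A_{kg^{-1}}(gx)$ with $A_{kg^{-1}}(gy)$. It is defined for $U_g\in C_0^\infty(g^{-1}Q)$ and contains no transformations of the argument of $U$. Passing to such systems is the basic device of [6]. Since orbits may now have infinitely many points in $Q$, we combine it with averaging over the Følner sets (1).

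**Lemma 1.** *If $(F,x)$ is a configuration and $x$ has trivial stabilizer in $G$, then $\gamma\le\tau(F,x)$. Moreover, $\gamma\le\mu$.*

*Proof.* Take a tangent family and a vector $V$ as in (6). Put

$$U_g^j(y)=r_j^{m-n/2}V_g\Big(\frac{y-x_j}{r_j}\Big),\qquad u_j=\sum_{g\in F}U_g^j\circ g^{-1}.$$

Since the supports of $V_g$ are compact in $K_g$, we have $u_j\in C_0^\infty(Q)$ for large $j$. The supports of the summands shrink to the distinct points $gx$. For large $j$, the summands with indices $g$ and $k$ interact in $a_s(u_j)$ only if $sgx=kx$, that is, only if $s=kg^{-1}$. A change of variables now gives

$$a(u_j)=b_F(U^j)\to b_{F,x}(V),\qquad\|\nabla^mu_j\|=[V]=1,\qquad\|u_j\|\to0.$$

Substituting $u_j$ into (3), we obtain the first assertion.

Points with nontrivial stabilizer lie in a countable union of proper affine subspaces, so the other points are dense. For interior configurations, $\tau=\lambda$, and $\lambda(F,x)$ is continuous in $x$. Hence $\gamma\le\mu$. $\square$

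**Lemma 2.** *Let $c\in\mathbb R$. Suppose that, for each configuration $(F,x)$ and each $\varepsilon>0$, there are a ball $B$ centred at $x$ and a constant $C$ such that*

$$b_{F,x}(U)\ge(c-\varepsilon)[U]^2-C\|U\|^2,\qquad U_g\in C_0^\infty(B\cap g^{-1}Q).\tag{8}$$

*Then $\gamma\ge c$.*

*Proof.* Fix $\varepsilon>0$, and choose $F$ satisfying (1) for $E=\{s:A_s\ne0\}$. For each $x$ in the compact set $X=\bigcup_{g\in F}g^{-1}\overline Q$, apply (8) to $F_x=\{g\in F:gx\in\overline Q\}$. Shrink $B$ so that it misses $g^{-1}\overline Q$ for $g\in F\setminus F_x$, and so that freezing the coefficients changes the form by at most $\varepsilon[U]^2$. Then

$$b_F(U)\ge(c-2\varepsilon)[U]^2-C\|U\|^2$$

whenever $U_g\in C_0^\infty(B\cap g^{-1}Q)$ for all $g\in F$.

Cover $X$ with finitely many such balls. Take real smooth functions $\chi_i$ supported in them with $\sum\chi_i^2=1$ near $X$. By the Leibniz rule, both

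$$b_F(U)-\sum_i b_F(\chi_iU)\qquad\text{and}\qquad [U]^2-\sum_i[\chi_iU]^2$$

are $O(\|U\|_{H^m}\|U\|_{H^{m-1}})$. The interpolation inequality yields

$$b_F(U)\ge(c-3\varepsilon)[U]^2-C\|U\|^2,\qquad U_g\in C_0^\infty(g^{-1}Q).$$

Substitute $U_g=u\circ g$, where $u\in C_0^\infty(Q)$. Then

$$[U]^2=|F|\,\|\nabla^mu\|^2,\qquad b_F(U)=\sum_s|F\cap s^{-1}F|\,a_s(u).$$

We also have $\sum_s|a_s(u)|\le M\|\nabla^mu\|^2$, where $M=\sum_s\max\|A_s\|$. Dividing by $|F|$ and using (1), we obtain $\gamma\ge c-(3+M)\varepsilon$. It remains to let $\varepsilon\to0$. $\square$

**Proof of Theorem 2.** By (5), inequality (8) holds with $c=\overline\mu$ and $C=0$. Thus, Lemmas 1 and 2 give $\overline\mu\le\gamma\le\mu$. A configuration that is not locked is a limit of interior ones, so that

$$\tau(F,x)\ge\lambda(F,x)\ge\mu\qquad\text{if }(F,x)\text{ is not locked}.\tag{9}$$

This proves the second assertion.

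Finally, let $(F,x)$ be locked for $Q=\{f<t\}$, and put $f_F(y)=\max_{g\in F}f(gy)$. Then $f_F(x)\le t$, while $f_F\ge t$ near $x$. Hence $t=\inf_Bf_F$ for some ball $B$ with rational centre and radius. There are only countably many pairs $(F,B)$. $\square$

## 4. Localization near the boundary

For proving Theorem 1, we need (8) with $c=\tau(F,x)$. The components of $U$ live in different domains, whose boundaries cannot in general be straightened simultaneously. Moreover, $U$ may oscillate at many scales at once.

We separate the scales by convolutions that keep each component in its own domain. Kernels supported in a cone are a known tool for function spaces on Lipschitz domains [16]. The compactness argument in the first step is in the spirit of the method of limit operators [17].

**Lemma 3.** *If $Q$ has a Lipschitz boundary, then (8) holds with $c=\tau(F,x)$ for each configuration $(F,x)$.*

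*Proof.* Near $x$, the set $g^{-1}Q$ coincides with a set $\Omega_g$ that is either $\mathbb R^n$ or an affine image of a Lipschitz epigraph. Hence there is a nonempty open cone $\Gamma_g$ such that

$$\Omega_g+\Gamma_g\subset\Omega_g.\tag{10}$$

The tangent family with $x_j=x$ contains these cones, so $\tau(F,x)$ is finite. Put

$$q(V)=b_{F,x}(V)-\tau(F,x)[V]^2=\int\langle\mathbf q(\xi)\widehat V,\widehat V\rangle\,d\xi.$$

Here the Fourier transform is unitary, and $\mathbf q$ is a Hermitian matrix of homogeneous polynomials of degree $2m$. The norms $[V]$ and $\|\nabla^mV\|$ are equivalent, since $F$ is fixed.

*Step 1.* We show that for each $\eta\in(0,1]$ there is $\delta>0$ such that

$$q(V)\ge-\eta r^2\|\nabla^{m+1}V\|^2\tag{11}$$

whenever $B(z,r)\subset B(x,\delta)$ and $V_g\in C_0^\infty(\Omega_g\cap B(z,r))$.

Suppose the contrary. After rescaling, we find $x_j\to x$, $r_j\to0$ and vectors $W^j$ such that

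$$W_g^j\in C_0^\infty\big(B(0,1)\cap r_j^{-1}(\Omega_g-x_j)\big),\qquad\|\nabla^{m+1}W^j\|=1,\qquad q(W^j)<-\eta.$$

By Rellich's theorem, we may pass to a subsequence with $W^j\to W$ in $H^m(\mathbb R^n)$. Then $q(W)\le-\eta$. Let $(K_g)$ be the tangent family of this subsequence.

Every $y\in\operatorname{supp}W_g$ is a limit of points $y_j\in\operatorname{supp}W_g^j$. If $w\in\Gamma_g$, a fixed neighbourhood of $y+w$ lies in $y_j+\Gamma_g$ for large $j$. By (10), this gives $\operatorname{supp}W_g+\Gamma_g\subset K_g$.

Mollifying $W_g$ with kernels supported in $\Gamma_g$, we therefore approximate $W$ in $H^m$ by vectors with components in $C_0^\infty(K_g)$. By (6), the form $q$ is nonnegative on them. This contradicts $q(W)\le-\eta$.

*Step 2.* Let $V_g\in C_0^\infty(\Omega_g\cap B(x,\delta/2))$ and $0<r\le\delta/4$. We show that

$$q(V)\ge-C\int w(r|\xi|)\,|\xi|^{2m}|\widehat V|^2\,d\xi,\qquad w(t)=t^{-2}+t^{-2m}+\eta t^2,\tag{12}$$

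where $C$ is independent of $\eta$, $\delta$, $r$ and $V$.

Fix a real $\chi\in C_0^\infty(B(0,1))$ with $\|\chi\|=1$, and put $\chi_z(y)=r^{-n/2}\chi((y-z)/r)$. Apply (11) to $\chi_zV$ and integrate over $z\in\mathbb R^n$. By Plancherel's theorem, this replaces the symbols $\mathbf q(\xi)$ and $|\xi|^{2m+2}$ with their convolutions with $\varrho_r(\xi)=r^n|\widehat\chi(r\xi)|^2$.

The function $\varrho_r$ is an even, rapidly decreasing probability density. Its odd moments vanish, so Taylor's formula gives

$$\|(\mathbf q*\varrho_r)(\xi)-\mathbf q(\xi)\|\le C\big(r^{-2}|\xi|^{2m-2}+r^{-2m}\big),$$

$$r^2\big(|\cdot|^{2m+2}*\varrho_r\big)(\xi)\le C\big(r^2|\xi|^{2m+2}+r^{-2m}\big).$$

These estimates imply (12).

*Step 3.* Choose $\varphi_g\in C_0^\infty(\Gamma_g\cap B(0,1))$ with integral $1$ and with vanishing moments of orders $1,\dots,m$. This is possible because monomials are linearly independent on any nonempty open set. For $\Lambda>1$, put

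$$\Phi_g(\xi)=\int\varphi_g(y)e^{-iy\cdot\xi}\,dy,\qquad\psi_g(\xi)=\Phi_g(\xi/\Lambda)-\Phi_g(\xi).$$

Then

$$|\psi_g(\xi)|\le C_\Lambda\min\{|\xi|^{m+1},|\xi|^{-m-1}\}.\tag{13}$$

Further, $\Phi_g$ differs from the indicator of the unit ball by $O(e(|\xi|))$, where $e(t)=\min\{t,1/t\}$. Hence $\psi_g$ differs from the indicator of $\{1<|\xi|\le\Lambda\}$ by $O\big(e(|\xi|)+e(|\xi|/\Lambda)\big)$. Consequently,

$$\int_0^\infty\psi_k(t\xi)\overline{\psi_g(t\xi)}\,\frac{dt}t=\ln\Lambda+O(1)\tag{14}$$

uniformly in $\Lambda>1$, $\xi\ne0$ and $g,k\in F$. It is essential that the main term does not depend on $g$ and $k$.

Let $R\ge1$ and $\eta=R^{-4}$. Take the corresponding $\delta$, so small that $g^{-1}Q$ and $\Omega_g$ coincide in $B(x,\delta)$. For $U_g\in C_0^\infty(\Omega_g\cap B(x,\delta/4))$, define $V^t$ by

$$\widehat V_g^t(\xi)=\psi_g(t\xi)\widehat U_g(\xi).$$

If $t\le t_0:=\delta/(4R)$, then (10) gives $V_g^t\in C_0^\infty(\Omega_g\cap B(x,\delta/2))$. Apply (12) with $r=Rt$ and use (13). We obtain

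$$\int_0^{t_0}q(V^t)\,\frac{dt}t\ge-C_\Lambda\big(R^{-2}+R^{-2m}+\eta R^2\big)\|\nabla^mU\|^2\ge-3C_\Lambda R^{-2}\|\nabla^mU\|^2,$$

with a new constant $C_\Lambda$ that does not depend on $R$.

By (13), we also have $|q(V^t)|\le Ct^{-2m}\|U\|^2$. So the integral over $t>t_0$ is $O(\|U\|^2)$. Combining these bounds with (14), we arrive at

$$q(U)\ge-\frac{C_0+3C_\Lambda R^{-2}}{\ln\Lambda}\,\|\nabla^mU\|^2-C_{\Lambda,R}\|U\|^2,$$

where $C_0$ is independent of $\Lambda$ and $R$. Choosing first $\Lambda$ and then $R$ sufficiently large gives (8). $\square$

**Proof of Theorem 1.** Denote the right-hand side of (7) by $c$. A locked configuration $(F,x)$ contains a boundary point $gx$. Its stabilizer is trivial, and hence so is the stabilizer of $x$. Lemma 1 gives $\gamma\le c$.

By (9), we have $\tau(F,x)\ge c$ for all configurations. Lemmas 3 and 2 then give $\gamma\ge c$. $\square$

## 5. A model form in a sector

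Identify $\mathbb R^2$ with $\mathbb C$, and denote the area element by $dA$. For $f\in C_0^\infty(\mathbb C)$, we have $\|\partial f\|=\|\bar\partial f\|=\|\nabla f\|$, and the functions $\partial f$ are dense in $L_2$. We use the Beurling transform

$$Sf(z)=-\frac1\pi\,\mathrm{p.v.}\int\frac{f(w)}{(z-w)^2}\,dA(w).$$

It is unitary in $L_2$, commutes with derivatives and satisfies $S\bar\partial f=\partial f$ (see [18]). If $f,g\in C_0^\infty(\mathbb C)$ have disjoint supports, integration by parts gives

$$(S\partial f,\bar\partial g)=-(\partial^2Sf,g)=\frac{24}\pi\iint\frac{f(w)\overline{g(z)}}{(z-w)^4}\,dA(w)\,dA(z).\tag{15}$$

**Lemma 4.** *Let $K=\{|\arg z|<\omega/2\}$, where $0<\omega\le\pi$. The supremum of $|(S\partial f,\bar\partial g)|$ over $f\in C_0^\infty(K)$ and $g\in C_0^\infty(-K)$ with $\|\nabla f\|=\|\nabla g\|=1$ equals $H(\omega)$.*

*Proof.* Write $g(z)=v(-\bar z)$, where $v\in C_0^\infty(K)$. Since $\operatorname{Re}(w+\bar z)>0$ for $z,w\in K$, we have

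$$(w+\bar z)^{-4}=\frac16\int_0^\infty t^3e^{-t(w+\bar z)}\,dt.$$

Thus, (15) takes the form

$$\frac4\pi\int_0^\infty t^3\,\mathcal Lf(t)\,\overline{\mathcal Lv(t)}\,dt,\qquad\mathcal Lf(t)=\int_Kf(w)e^{-tw}\,dA(w).$$

This Hermitian form is nonnegative, so it suffices to consider $v=f$.

As is usual in a sector, apply the Mellin transform

$$\tilde f(\rho,\theta)=\int_0^\infty f(re^{i\theta})\,r^{-i\rho}\,\frac{dr}r,\qquad\theta\in I:=(-\omega/2,\omega/2).$$

We use the formulae

$$\int_0^\infty t^{1+i\rho}e^{-tw}\,dt=\Gamma(2+i\rho)\,w^{-2-i\rho},\qquad|\Gamma(2+i\rho)|^2=\frac{\pi\rho(1+\rho^2)}{\sinh\pi\rho}.$$

Together with Plancherel's theorem, they yield

$$\frac4\pi\int_0^\infty t^3|\mathcal Lf|^2\,dt=\frac1{2\pi}\int_{\mathbb R}\frac{4\rho(1+\rho^2)}{\sinh\pi\rho}\,\Big|\int_I\tilde f\,e^{(\rho-2i)\theta}\,d\theta\Big|^2d\rho,\tag{16}$$

$$\|\nabla f\|^2=\frac1{2\pi}\int_{\mathbb R}\int_I\big(|\tilde f_\theta|^2+\rho^2|\tilde f|^2\big)\,d\theta\,d\rho.\tag{17}$$

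Fix $\rho$. For $\phi\in H_0^1(I)$, put $\zeta=\phi'-\rho\phi$. Then

$$\int_I|\zeta|^2d\theta=\int_I\big(|\phi'|^2+\rho^2|\phi|^2\big)d\theta,\qquad\int_I\zeta\,e^{(\rho-2i)\theta}d\theta=-2(\rho-i)\int_I\phi\,e^{(\rho-2i)\theta}d\theta.$$

The function $\zeta$ runs over the orthogonal complement of $e^{-\rho\theta}$ in $L_2(I)$. Both $e^{-\rho\theta}$ and $e^{(\rho+2i)\theta}$ have the squared norm $E=\rho^{-1}\sinh\rho\omega$, and their inner product equals $\sin\omega$. So the projection of the second function onto this complement has the squared norm $E-E^{-1}\sin^2\omega$.

Hence the largest ratio of the integrands in (16) and (17) at the given $\rho$ equals

$$H_\rho=\frac\rho{\sinh\pi\rho}\Big(E-\frac{\sin^2\omega}E\Big)=\frac\omega\pi\cdot\frac{P_\omega-s^2/P_\omega}{P_\pi},\qquad P_\omega=\frac{\sinh\rho\omega}{\rho\omega},\quad s=\frac{\sin\omega}\omega.$$

The values at $\rho=0$ are understood as limits, so that $H_0=H(\omega)$.

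Let us show that $H_\rho\le H_0$. Put $y=\omega^2/\pi^2\le1$. The Taylor series gives $P_\omega-1\le y(P_\pi-1)$. The product formula for the sine gives $0\le s\le1-y$. Hence $s^2(1+y)\le1-y$, that is, $(1+s^2)y\le1-s^2$. Using $1/P_\omega\ge2-P_\omega$, we get

$$P_\omega-s^2/P_\omega\le1-s^2+(1+s^2)(P_\omega-1)\le(1-s^2)P_\pi.$$

Thus, the supremum does not exceed $H_0$.

Finally, take $f=\phi(\theta)\chi(\varepsilon\ln r)$ with nonzero $\phi\in C_0^\infty(I)$ and $\chi\in C_0^\infty(\mathbb R)$. As $\varepsilon\to0$, the ratio of (16) to (17) tends to the ratio of the integrands for $\phi$ at $\rho=0$. The latter can be made arbitrarily close to $H_0$. $\square$

## 6. Solution of Problem 2

**Proof of Theorem 4.** Here

$$a(u)=\|\nabla u\|^2+2\kappa\operatorname{Re}\big(\bar\partial u(\cdot+h),\partial u\big).$$

For $\xi=(\cos\theta,\sin\theta)$, the matrix $\sigma_F$ has units on the diagonal and the entries $\kappa e^{\pm2i\theta}$ for points differing by $h$. Its other entries vanish.

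Every configuration has at most two points, except for the triple $\{-h,0,h\}$, which is locked. For two neighbouring points, $\lambda=1-\kappa$, and such a pair can be interior. For the triple, $\lambda=1-\sqrt2\kappa$. This gives $\mu$ and $\overline\mu$. By Theorem 1, $\gamma=\min\{1-\kappa,\tau\}$, where $\tau$ corresponds to the triple.

By Remark 1, the test functions at $-h$, $0$ and $h$ are $V_-\in C_0^\infty(K)$, $V_0\in C_0^\infty(\mathbb C)$ and $V_+\in C_0^\infty(-K)$. The form (4) equals

$$\begin{aligned}b(V)&=[V]^2+2\kappa\operatorname{Re}\big((\bar\partial V_0,\partial V_-)+(\bar\partial V_+,\partial V_0)\big)\\&=[V]^2+2\kappa\operatorname{Re}\big(\partial V_0,\ S\partial V_-+\bar\partial V_+\big).\end{aligned}\tag{18}$$

Since the functions $\partial V_0$ are dense in $L_2$, we get $\tau=1-\kappa T$. Here $T^2$ is the supremum of

$$\|S\partial V_-+\bar\partial V_+\|^2=1+2\operatorname{Re}(S\partial V_-,\bar\partial V_+)$$

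under the constraint $\|\nabla V_-\|^2+\|\nabla V_+\|^2=1$. By Lemma 4, $T^2=1+H(\omega)$. $\square$

**Remark 2.** Terms with the shifts $\pm2h$ do not change the form in $Q_\omega$, but they do change $\overline\mu$. This freedom does not turn the sufficient condition into a criterion. Indeed, such terms put a trigonometric polynomial $P(\theta)$ of degree at most $2$ into the corner of the $3\times3$ matrix. By the Schur complement, its positivity requires $|P(\theta)-\kappa^2e^{4i\theta}|<1-\kappa^2$ for all $\theta$. Taking the fourth Fourier coefficient, we again obtain $2\kappa^2<1$.

**Proof of Theorem 5.** The substitution $x_2=py_2$ transforms $L_{\kappa,p}$ into the operator of Theorem 4 in $Q_\omega$, where $p=\cot(\omega/2)$. Hence

$$\mathcal E=\big\{(\kappa,p):\ \kappa^2\big(1+H(2\operatorname{arccot}p)\big)<1\big\}.$$

Suppose that $\mathcal E$ is semialgebraic. Then so is the function $p\mapsto H(2\operatorname{arccot}p)$. Further, $\sin\omega=2p/(1+p^2)$, and $\omega$ is the positive root of $\omega^2-\pi H\omega-\sin^2\omega=0$. So $\operatorname{arccot}p$ is semialgebraic too.

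Therefore, $P(\cot t,t)=0$ on an interval for some nonzero polynomial $P$. Analytic continuation and periodicity give $P(\cot t,t+\pi j)=0$ for all $j\in\mathbb Z$. Hence $P=0$, which is a contradiction.

Let us construct the real family. Put $Q=Q_{\pi/2}$ and $h'=(0,3)$. Consider the polygon

$$Q'=Q\cup(Q+h')\cup\{|x_1|<1/4,\ 0<x_2<3\}.$$

With $P_1=\partial_1^2-p^2\partial_2^2$ and $P_2=2p\,\partial_1\partial_2$, define

$$L'u=-(\partial_1^2+p^2\partial_2^2)u(x)-2\kappa\big(P_1u(x+h)-P_2u(x+h+h')+P_2u(x+h-h')\big).$$

Denote the forms of $L_{\kappa,p}$ and $L'$ by $a$ and $a'$.

First let $u\in C_0^\infty(Q\cup(Q+h'))$. Put $w_\pm(x)=(u(x)\pm iu(x+h'))/\sqrt2$ for $x\in Q$. This unitary change of the pair $(u(x),u(x+h'))$ turns the matrix $\begin{pmatrix}P_1&-P_2\\P_2&P_1\end{pmatrix}$ into $\operatorname{diag}(P_1+iP_2,\,P_1-iP_2)$. Thus,

$$a'(u)=a(w_+)+a(\overline{w_-}).$$

So the Gårding inequality with a positive constant holds on such $u$ exactly when $(\kappa,p)\in\mathcal E$.

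For a general $u\in C_0^\infty(Q')$, choose smooth real $3$-periodic functions $\chi_1(x_2)$, $\chi_2(x_2)$ with $\chi_1^2+\chi_2^2=1$. Let their supports lie where $\operatorname{dist}(x_2,3\mathbb Z)<3/4$ and $\operatorname{dist}(x_2,3\mathbb Z)>1/2$, respectively. They are invariant under all the shifts in $L'$, whence

$$a'(u)=a'(\chi_1u)+a'(\chi_2u)+O(\|u\|_{H^1}\|u\|).$$

The function $\chi_1u$ is supported in the two squares. The function $\chi_2u$ is supported in $\{|x_1|<1/2\}$, so the nonlocal terms of $a'(\chi_2u)$ vanish. Therefore, $L'$ is strongly elliptic in $Q'$ if and only if $(\kappa,p)\in\mathcal E$. $\square$

**Proof of Theorem 3.** By convexity, a finite set of points $p_j\in\overline Q$ is locked if and only if $\bigcap_j(Q-p_j)=\emptyset$. Choose a minimal locked subset $\{p_1,\dots,p_N\}$ of $Fx$. Then $N\ge2$ and all $p_j\in\partial Q$. Choose also $p_0\in Gx\cap Q$.

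The open sets $E_i=\bigcap_{1\le j\le N,\,j\ne i}(Q-p_j)$, $i=1,2$, are nonempty and disjoint. Take $y^i\in E_i$, and choose orthonormal coordinates in which $y^1-y^2$ lies in the plane of the first two variables. The operators $\partial$ and $\bar\partial$ will act in these variables. Put

$$\beta_0(V_0,f_-,f_+)=\|\partial V_0\|^2+\|\partial f_-\|^2+\|\partial f_+\|^2+2\operatorname{Re}\big((\bar\partial V_0,\partial f_-)+(\bar\partial f_+,\partial V_0)\big).$$

If $f_+=0$, this form equals $\|\bar\partial V_0+\partial f_-\|^2$. If $f_-=0$, it equals $\|\partial V_0+\bar\partial f_+\|^2$. In both cases, its symbol is nonnegative.

On the other hand, in the plane, (18) with $\kappa=1$ gives

$$\inf_{V_0}\beta_0=-2\operatorname{Re}(S\partial f_-,\bar\partial f_+).$$

By (15), this is negative for narrow bump functions at two distinct points, with a suitable constant phase. For $n>2$, multiply all three functions by one narrow bump in the remaining variables. Thus, we can fix $V_0\in C_0^\infty(\mathbb R^n)$, $f_-\in C_0^\infty(E_1)$ and $f_+\in C_0^\infty(E_2)$ such that $\beta_0(V_0,f_-,f_+)<0$.

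Let $v_i\in\mathbb C^N$ have zero in the $i$-th place and units elsewhere. These vectors form a basis. Denote the dual basis by $\ell_i$, and put

$$\Pi(w)=|w|^2-\frac1{N-1}\Big|\sum_{j=1}^Nw_j\Big|^2.$$

On the hyperplane $w_i=0$, the form $\Pi$ is nonnegative and vanishes exactly on $\mathbb Cv_i$. For $U_0$ and $U=(U_1,\dots,U_N)$, define

$$\beta(U_0,U)=\beta_0(U_0,\ell_1U,\ell_2U)+\varepsilon\sum_{j=0}^N\|\nabla U_j\|^2+R\sum_{k=1}^n\int\Pi(\partial_kU)\,dy.$$

Let $V=f_-v_1+f_+v_2$. Then $V_j\in C_0^\infty(Q-p_j)$ for $j\ge1$. Also $\Pi(\partial_kV)=0$, since $f_-$ and $f_+$ have disjoint supports. Fix $\varepsilon>0$ so small that $\beta(V_0,V)<0$. This value does not depend on $R$.

If $w_i=0$ and $\Pi(w)=0$, then at least one of $\ell_1w$ and $\ell_2w$ vanishes. On such nonzero vectors $(w_0,w)$, the symbol of the first two terms of $\beta$ is positive. By compactness, as in Finsler's lemma, we can choose $R$ so that the symbol $\sigma(\xi)$ of $\beta$ is positive definite on each hyperplane $w_i=0$, $1\le i\le N$, uniformly in $|\xi|=1$.

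Write $\beta=\sum_{j,k=0}^N(\beta_{jk}\nabla U_k,\nabla U_j)$ with constant matrices $\beta_{jk}=\beta_{kj}^*$. Take $\chi\in C_0^\infty(\mathbb R^n)$ with $0\le\chi\le1$ and $\chi(0)=1$, such that the sets $p_j+\operatorname{supp}\chi$ are disjoint. Identifying shifts with vectors, put

$$A_s(z)=\sum_{p_k-p_j=s}\chi(z-p_j)\beta_{jk}+\delta_{s,0}\Big(1-\sum_{j=0}^N\chi(z-p_j)\Big)I.$$

For an interior configuration, the matrix $\sigma_F$ is a direct sum of units and of principal submatrices of matrices $\chi(y)\sigma(\xi)+(1-\chi(y))I$. Each such submatrix omits at least one of the indices $1,\dots,N$, because the points $p_1+y,\dots,p_N+y$ cannot all lie in $Q$. Hence $\mu>0$.

For the configuration $\{p_0,\dots,p_N\}$, the form (4) coincides with $\beta$. The vector $(V_0,V)$ is supported in the tangent cones. Lemma 1 gives $\gamma<0$. $\square$

## 7. Examples

We conclude with two classical settings in which the criterion becomes explicit, and with an example showing the role of amenability.

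**Example 1 (contractions and dilations).** Let $q>1$ and $\overline Q\subset qQ$. Consider the finite sum

$$Lu=(-1)^m\sum_{|\alpha|=|\beta|=m}\ \sum_{l\in\mathbb Z}\partial^\alpha\Big(a_{\alpha\beta l}(x)\,(\partial^\beta u)(q^{-l}x)\Big),\qquad a_{\alpha\beta l}\in C(\overline Q).$$

We have $q^{-j}\overline Q\subset Q$ for $j\ge1$. So, for any $x$, the inclusion $q^{-j}x\in\partial Q$ holds for at most one $j\in\mathbb Z$. A single boundary point can be moved into $Q$, and hence there are no locked configurations.

By Theorem 2, *the operator $L$ is strongly elliptic if and only if the Hermitian parts of the band matrices*

$$\Big(q^{n(k-j)/2}\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta,k-j}(q^{-j}x)\,\xi^{\alpha+\beta}\Big)_{j,k\ge0}$$

*are positive definite in $l_2$, uniformly in $x\in Q$ and $|\xi|=1$.* This is a criterion for equations with variable coefficients of the type studied in [9].

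**Example 2 (a cylinder).** Let $Q=(0,N)\times\Omega$, where $\Omega\subset\mathbb R^{n-1}$ is a bounded Lipschitz domain and $n\ge2$. Let $G$ consist of the integer shifts along the axis. If $N\notin\mathbb Z$, there are no locked configurations, and $\gamma=\mu$.

Let now $N\ge2$ be an integer. Every locked configuration is contained in one of the form $\{(j,x')\}_{j=0}^N$, where $x'\in\overline\Omega$. Denote by $\tau_0(x')$ the lower bound of its form (4) on the family

$$K_0=\{y_1>0\},\qquad K_1=\dots=K_{N-1}=\mathbb R^n,\qquad K_N=\{y_1<0\}.$$

As in Remark 1, we have $\tau\ge\tau_0(x')$, with equality for $x'\in\Omega$. Since $\tau_0$ is continuous, Theorem 1 gives $\gamma=\min\{\mu,\min_{\overline\Omega}\tau_0\}$.

Apply the Fourier transform in $y_2,\dots,y_n$ and use homogeneity. Then $\tau_0(x')$ is the minimum over $\eta\in\mathbb R^{n-1}$, $|\eta|=1$, of the lower bounds of the forms $b_{x',\eta}$ obtained by replacing $\nabla$ with $(d/dy_1,i\eta)$. These forms act on the space

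$$X=H_0^m(\mathbb R_+)\times H^m(\mathbb R)^{N-1}\times H_0^m(\mathbb R_-).$$

Let $X_0\subset X$ consist of the vectors whose derivatives of orders less than $m$ vanish at the origin. Its codimension is $m(N-1)$. On $X_0$, the form splits into its parts on the two half-lines. In each part, one end component is absent, so its lower bound is at least $\mu$ by (9).

If $\mu>0$, then $X$ is therefore the direct sum of $X_0$ and its $b_{x',\eta}$-orthogonal complement $X_1$. The space $X_1$ consists of the vectors in $X$ that solve the Euler equations on each half-line. These are ordinary differential systems with constant coefficients.

Thus, *$L$ is strongly elliptic if and only if $\mu>0$ and the Hermitian matrix of order $m(N-1)$ representing $b_{x',\eta}$ on $X_1$ is positive definite for all $x'\in\overline\Omega$ and $|\eta|=1$.* This is a transmission analogue of Agmon's condition [5].

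**Example 3 (amenability cannot be dropped).** Let $Q$ be the unit ball in $\mathbb R^3$, and let rotations $s_1,s_2$ generate a free group of rank two. Put

$$a(u)=\|\nabla u\|^2-\frac12\sum_{j=1}^2\operatorname{Re}\big(\nabla(u\circ s_j),\nabla u\big).$$

There are no locked configurations. The matrices $\sigma_F$ are finite sections of $I-\mathcal A/4$, where $\mathcal A$ is the adjacency operator of the $4$-regular tree. By Kesten's formula $\|\mathcal A\|=2\sqrt3$ [19], we have $\mu\ge1-\sqrt3/2>0$. However, $a$ vanishes on all radial functions, so $\gamma\le0$.
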